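# Flat directions and components of associated varieties of simple vertex algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa and Moreau conjectured that a simple, finitely strongly generated vertex operator algebra of CFT type has an equidimensional associated variety, and that this variety is irreducible in the quasi-lisse case. We do not settle this conjecture, but prove two partial results. First, every irreducible component carries a canonical foliation whose rank is at most the effective central charge. If the algebra is simple and self-dual and its associated scheme is generically curvilinear, this rank is the integer part of the effective central charge, so it is the same for all components. Second, irreducibility fails without positivity of the grading: the associated variety of a simple quasi-lisse conformal vertex algebra can have any finite number of connected components.

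## 1. Introduction

### 1.1. Background

The $C_2$-algebra $R_V=V/C_2(V)$ of a vertex algebra $V$ is a commutative Poisson algebra, whose maximal spectrum is the associated variety $X_V$ [Ar]. One calls $V$ quasi-lisse if $X_V$ has finitely many symplectic leaves [AK].

Suppose that $V$ is simple, finitely strongly generated and of CFT type. Arakawa and Moreau conjectured that $X_V$ is then equidimensional, and irreducible if $V$ is quasi-lisse [AM1]. Much of the evidence comes from families in which $X_V$ can be computed, see for instance [AM1, ADS].

A related question concerns the singular support $SS(V)$, a closed subscheme of the arc space of $\operatorname{Spec}R_V$. The two have the same points when $V$ is quasi-lisse [AM2], although in general they can differ as schemes [AL].

Dong, Gao, Ren and Zhu recently attached a simple Möbius vertex algebra $\mathcal A_p$ to each point $p\in X_V$ [DGRZ]. They used it to show that a simple $V$ with finite-dimensional Zhu algebra is $C_2$-cofinite. Here we study how $\mathcal A_p$ changes as $p$ moves.

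### 1.2. Results

A vector field on a component $Y$ of $X_V$ will be called *flat* if it is continuous for the filtration of [DGRZ] at the generic point of $Y$ (Definition 3.1). Let $r_Y\le\dim Y$ be the rank of the space of flat vector fields, and let $\mathcal O_Y$ be the local ring of $\operatorname{Spec}R_V$ at the generic point of $Y$.

**Theorem 1.1** (see Sections 3 and 4). *Let $V$ be a finitely strongly generated vertex operator algebra of CFT type and let $Y$ be an irreducible component of $X_V$.*

1. *The flat vector fields are closed under the Lie bracket and include the Euler and hamiltonian vector fields. Their rank satisfies $r_Y\le c_{\rm eff}(V)$.*
2. *Suppose that $V$ is simple and self-dual, and that the maximal ideal of $\mathcal O_Y$ is generated by $u_1,\dots,u_e$ with $u_k^{\mu_k}=0$. Then*
$$c_{\rm eff}(V)\le r_Y+\sum_{k=1}^e\Big(1-\frac1{\mu_k}\Big).$$

Part 1 makes no assumption on the nilpotents of $R_V$. We say that $\operatorname{Spec}R_V$ is *generically curvilinear* if the maximal ideal of every $\mathcal O_Y$ is principal. This allows arbitrary multiplicities.

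**Corollary 1.2** (see Section 4.2). *Let $V$ be as in Theorem 1.1(2), with $\operatorname{Spec}R_V$ generically curvilinear. Then $r_Y=\lfloor c_{\rm eff}(V)\rfloor$ for every component $Y$. Moreover, $X_V$ is equidimensional if every vector field on every component is flat, or if $SS(V)$ and $J_\infty X_V$ have the same points.*

We do not know whether either of the last two conditions always holds. This, together with the hypotheses of self-duality and curvilinearity, is what separates Corollary 1.2 from the equidimensionality conjecture.

**Theorem 1.3** (see Section 5). *For each $n\ge1$, there is a simple, finitely strongly generated, $\mathbb Z$-graded conformal vertex algebra whose associated scheme is the disjoint union of $n$ copies of $T^*\mathbb C^\times$.*

These algebras are quasi-lisse, but their weights are not bounded below. They are therefore not counterexamples to the conjecture as stated in [AM1]. They show that any proof of irreducibility must use the positivity of the grading.

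### 1.3. Structure of the paper

Section 2 recalls Li's filtration and the results that we need from [DGRZ]. In Section 3, we show that flat vector fields induce derivations of $\mathcal A_p$ and that each of these contributes a free boson to its character. Section 4 bounds this character from above and proves Theorem 1.1 and Corollary 1.2. Section 5, which is independent of Sections 2–4, constructs the examples.

### 1.4. Notation

We write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and denote the translation operator by $T$. A vertex operator algebra is of CFT type if $V=\bigoplus_{n\ge0}V_n$ and $V_0=\mathbb C\mathbf 1$. A simple one is self-dual precisely when $L_1V_1=0$. For a graded space $W$, we set
$$H_W(t)=\sum_h\dim W_h\,e^{-th},\qquad c_{\rm eff}(W)=\frac6{\pi^2}\limsup_{t\downarrow0}\,t\log H_W(t).$$
We use the standard fact that, for $a>0$,
$$\lim_{t\downarrow0}\,t\log\prod_{j\ge0}\big(1-e^{-t(a+j)}\big)^{-1}=\frac{\pi^2}6.\tag{1.1}$$

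## 2. Preliminaries

### 2.1. Li's filtration

Let $F^kV$ be the span of the vectors $a^1_{(-1-n_1)}\cdots a^m_{(-1-n_m)}\mathbf 1$ with $n_i\ge0$ and $\sum_i n_i\ge k$. By [Li],
$$(F^k)_{(n)}F^l\subseteq F^{k+l-n-1}\quad(n\in\mathbb Z),\qquad (F^k)_{(n)}F^l\subseteq F^{k+l-n}\quad(n\ge0).\tag{2.1}$$
The associated graded space $\operatorname{gr}^FV$ is a commutative differential algebra, generated as such by $F^0/F^1=R_V$. Its spectrum is $SS(V)$.

### 2.2. The vertex algebra at a point

Until Section 5, $V$ is finitely strongly generated and of CFT type. We regard $p\in X_V$ as a linear functional on $V$. For $i\ge1$, put
$$E_i=\{a\in V: p(a_{(m)}V)=0\text{ whenever }m+1<i\}.$$
For $s\in\frac12\mathbb Z$, let $\mathcal G^s$ be the span of the words $a^1_{(m_1)}\cdots a^k_{(m_k)}\mathbf 1$ with $a^j\in E_{i_j}$ and $\sum_j(i_j/2-m_j-1)\ge s$. In particular, $E_i\subseteq\mathcal G^{i/2}$. As $pT=0$, skew-symmetry gives
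$$p(a_{(m)}b)=(-1)^{m+1}p(b_{(m)}a).\tag{2.2}$$

**Theorem 2.1** ([DGRZ, Theorem 4, Lemmas 3.1 and 3.3, Theorem 3.5 and its proof]).

(a) *We have $\mathcal G^0=V$, $\mathcal G^{1/2}=\ker p$, $T\mathcal G^s\subseteq\mathcal G^{s+1}$ and $(\mathcal G^s)_{(m)}\mathcal G^{s'}\subseteq\mathcal G^{s+s'-m-1}$.*

(b) *The space $\mathcal A_p=\bigoplus_s\mathcal G^s/\mathcal G^{s+1/2}$ is a simple Möbius vertex algebra. Its weight spaces are finite-dimensional and its weight-$0$ space is $\mathbb C\mathbf 1$.*

(c) *If $a\in\mathcal G^h\setminus\mathcal G^{h+1/2}$ with $h>0$, then there exist $j\ge1$ and $v\in E_j$ such that $p(a_{(h+j/2-1)}v)\ne0$.*

(d) *Let $\rho_n(p)$ be the rank of the form $(a,b)\mapsto p(a_{(n-1)}b)$ and let $q=e^{-t/2}$. Then*
$$H_{\mathcal A_p}(t)=1+\frac{1-q}{1+q}\sum_{n\ge1}\rho_n(p)q^n.$$

It follows from (a) that $F^kV\subseteq\mathcal G^k$.

**Lemma 2.2.** *If $V$ is simple and self-dual, then $H_V(t)\le H_{\mathcal A_p}(t)$ for all $p\in X_V$ and $t>0$.*

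*Proof.* Let $\varepsilon$ denote the origin of $X_V$. The ranks $\rho_n$ are lower semicontinuous and constant on $\mathbb C^\times$-orbits, so $\rho_n(p)\ge\rho_n(\varepsilon)$. By (d), we get $H_{\mathcal A_\varepsilon}\le H_{\mathcal A_p}$, as noted in [DGRZ].

Now take $p=\varepsilon$, for which the filtration $\mathcal G$ is by graded subspaces. The space $V$ is spanned by the translates of quasiprimary vectors, and quasiprimaries of different weights have vanishing two-point functions. A quasiprimary of weight $h>0$ thus lies in $E_{2h}$, so $V_n\subseteq\mathcal G^n$.

The pairing $\varepsilon(a_{(2n-1)}b)$ on $V_n$ is non-degenerate, because the invariant form is. By (a), this forces $V_n\cap\mathcal G^{n+1/2}=0$. Hence $H_{\mathcal A_\varepsilon}=H_V$. ∎

### 2.3. Generic points

Fix a component $Y$ of $X_V$ and let $K$ be an algebraic closure of $\mathbb C(Y)$. The map $R_V\to K$ extends to a $K$-linear functional $\eta$ on $V_K=V\otimes_{\mathbb C}K$, and $\eta$ is a closed point of the associated variety of $V_K$. Since $K$ is abstractly isomorphic to $\mathbb C$, the results above apply to $(V_K,\eta)$.

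From now on, $E_i$, $\mathcal G^s$ and $\mathcal A=\mathcal A_\eta$ refer to this point. We write $\epsilon\colon\mathcal A\to K$ for the projection onto weight $0$.

## 3. Flat directions

### 3.1. Transversality

The $K$-vector space $\operatorname{Der}_{\mathbb C}K$ has dimension $\dim Y$. For $\xi\in\operatorname{Der}_{\mathbb C}K$, set
$$\nabla_\xi=1\otimes\xi,\qquad\eta_\xi=\xi\circ\eta-\eta\circ\nabla_\xi.$$
Then $\nabla_\xi$ is a $\mathbb C$-linear derivation of all the products of $V_K$. The functional $\eta_\xi$ is $K$-linear, and $\xi\mapsto\eta_\xi$ identifies $\operatorname{Der}_{\mathbb C}K$ with the tangent space to $Y$ at $\eta$.

**Definition 3.1.** For $\delta\in\frac12\mathbb Z_{\ge0}$, we say that $\xi$ has *order at most $\delta$* if $\eta_\xi(\mathcal G^{\delta+1/2})=0$. We call $\xi$ *flat* if it has finite order. The $K$-dimension of the space of flat derivations is denoted by $r_Y$.

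A non-zero flat derivation has positive order, because $\eta_\xi(\mathbf 1)=0$ and $V_K=K\mathbf 1\oplus\mathcal G^{1/2}$. The next statement is an analogue of Griffiths transversality.

**Proposition 3.2.** *A derivation $\xi$ has order at most $\delta$ if and only if $\nabla_\xi\mathcal G^s\subseteq\mathcal G^{s-\delta}$ for all $s$.*

*Proof.* If the inclusions hold, then both $\eta$ and $\eta\circ\nabla_\xi$ annihilate $\mathcal G^{\delta+1/2}$. So $\eta_\xi$ does too.

Conversely, suppose that $\xi$ has order at most $\delta$. By the Leibniz rule and Theorem 2.1(a), it suffices to prove that $\nabla_\xi E_i\subseteq\mathcal G^{i/2-\delta}$. If this fails for some $u\in E_i$, then
$$\nabla_\xi u\in\mathcal G^h\setminus\mathcal G^{h+1/2}\quad\text{for some }0\le h<i/2-\delta.$$
Since $u\in\mathcal G^{i/2}$ and $i/2>\delta$, we have $\eta(\nabla_\xi u)=\xi(\eta(u))-\eta_\xi(u)=0$. Thus $h>0$.

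Theorem 2.1(c) now gives $v\in E_j$ with $\eta((\nabla_\xi u)_{(n)}v)\ne0$, where $n+1=h+j/2$. By (2.2), we must have $n+1\ge j$. It follows that $j/2\le h$, hence that $n+1\le2h<i$. Consequently, $\eta(u_{(n)}V_K)=0$. Applying $\xi$ to the equation $\eta(u_{(n)}v)=0$ therefore gives
$$\eta\big((\nabla_\xi u)_{(n)}v\big)=-\eta_\xi(u_{(n)}v).$$
But $u_{(n)}v\in\mathcal G^{i/2-h}$ and $i/2-h>\delta$, so the right-hand side vanishes. This is a contradiction. ∎

**Corollary 3.3.** *Flat derivations are closed under the Lie bracket. The Euler and hamiltonian vector fields are flat.*

*Proof.* The first claim follows from Proposition 3.2, as $\nabla_{[\xi,\xi']}=[\nabla_\xi,\nabla_{\xi'}]$. The Euler and hamiltonian fields correspond to the functionals $\eta\circ\omega_{(1)}$ and $\eta\circ a_{(0)}$. These have finite order by Theorem 2.1(a). ∎

If $\xi$ has order exactly $\delta>0$, then $\nabla_\xi$ induces a $K$-linear derivation $\theta_\xi$ of $\mathcal A$ that lowers weights by $\delta$ and commutes with $T$. On $\mathcal G^\delta/\mathcal G^{\delta+1/2}$, we have $\epsilon\circ\theta_\xi=-\eta_\xi$.

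Choose a basis of the flat derivations adapted to the filtration by order. We obtain derivations $\theta_1,\dots,\theta_{r_Y}$, lowering weights by $\delta_1,\dots,\delta_{r_Y}>0$, for which the functionals $\epsilon\circ\theta_i$ are linearly independent.

### 3.2. From derivations to free bosons

The $\theta_i$ may be thought of as constant shifts. We use the Möbius symmetry of $\mathcal A$ to produce shifts by polynomials in $z$.

**Proposition 3.4.** *We have $c_{\rm eff}(\mathcal A)\ge r_Y$.*

*Proof.* Consider the operators $D$ on $\mathcal A$ satisfying $D\mathbf 1=0$ and
$$[D,Y(a,z)]=Y\big(e^{-zT}De^{zT}a,z\big)\quad\text{for all }a\in\mathcal A,\tag{3.1}$$
with $e^{-zT}De^{zT}$ polynomial in $z$. They are closed under commutators. They include the $\theta_i$ and, by Möbius covariance, $L_1$. They therefore include
$$D_{i,j}=(\operatorname{ad}L_1)^j\theta_i,\qquad j\ge0.$$
From $[L_1,T]=2L_0$, $[L_0,\theta_i]=-\delta_i\theta_i$ and $[T,\theta_i]=0$, induction gives
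$$[T,D_{i,j}]=j(2\delta_i+j-1)D_{i,j-1}.\tag{3.2}$$
The coefficient is non-zero for $j\ge1$. Equation (3.1) now takes the form
$$[D_{i,j},a_{(n)}]=(D_{i,j}a)_{(n)}+\sum_{l=1}^jc_{i,j,l}\,(D_{i,j-l}a)_{(n+l)}\tag{3.3}$$
for certain constants $c_{i,j,l}$.

Equip $\mathcal A$ with its own Li filtration. Equations (3.3) and (2.1) show that $D_{i,j}F^k\subseteq F^{k-j}$. Take $n=-1$, $a\in F^k$ and $b\in F^{k'}$. The second inclusion of (2.1) gives
$$(D_{i,j-l}a)_{(l-1)}b\in F^{k+k'-j+1}\quad\text{for }l\ge1.$$
So $D_{i,j}$ induces a derivation $\bar D_{i,j}$, of degree $-j$, of the commutative algebra $\operatorname{gr}^F\mathcal A$.

Choose $v_i\in\mathcal A$ of weight $\delta_i$ with $\epsilon(\theta_{i'}v_i)=\delta_{i,i'}$, and let $x_{i,j}$ be the class of $T^jv_i$ in $F^j/F^{j+1}$. The map $\epsilon$ induces a character $\bar\epsilon$ of $\operatorname{gr}^F\mathcal A$ that annihilates every $x_{i,j}$.

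The number $\bar\epsilon(\bar D_{i',j'}x_{i,j})$ vanishes for $j\ne j'$, by degree. For $j=j'$, it is a non-zero multiple of $\delta_{i,i'}$, by (3.2) and $\epsilon T=0$.

It follows that the $x_{i,j}$ are algebraically independent. Indeed, suppose that a non-zero polynomial in them vanishes, and choose a monomial of least degree occurring in it. Apply the corresponding product of the $\bar D_{i,j}$, followed by $\bar\epsilon$. The result is a non-zero multiple of the coefficient of that monomial, which is a contradiction. Hence
$$H_{\mathcal A}(t)\ge\prod_{i=1}^{r_Y}\prod_{j\ge0}\big(1-e^{-t(\delta_i+j)}\big)^{-1},$$
and (1.1) completes the proof. ∎

## 4. Growth estimates

### 4.1. Two upper bounds

Put $Q_s=V_K/\mathcal G^{s+1/2}$. The filtration $F$ is finite on $Q_s$. By Theorem 2.1(a), $\operatorname{gr}^FQ_s$ is the quotient of $\operatorname{gr}^FV_K$ by a differential ideal. Its degree-$0$ part $R_s$ is a local artinian quotient of $R_V\otimes K$.

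Suppose that $b_1,\dots,b_N\in\ker\eta$ generate $R_s$. Then $Q_s$ is spanned by normally ordered monomials in the $T^jb_i$, taken in any fixed order. Give $T^jb_i$ the *size* $j+\frac12$. A monomial of size $\sigma$ lies in $\mathcal G^\sigma$, so only monomials of size at most $s$ are needed.

**Lemma 4.1.** *We have $c_{\rm eff}(\mathcal A)\le c_{\rm eff}(V)$.*

*Proof.* Let $a_1,\dots,a_N$ be homogeneous strong generators of weight at most $h$, and take $b_i=a_i-\eta(a_i)\mathbf 1$. Fix $J\ge1$ and order each monomial so that the factors with $j\ge J$ act first on the vacuum.

In a monomial of size at most $s$, there are at most $s/J$ such factors, and they carry at most $s$ derivatives in total. They thus produce a vector of weight at most $s(1+h/J)$. There are at most $(2s+1)^{NJ}$ choices for the remaining factors. Therefore
$$\dim Q_s\le(2s+1)^{NJ}\sum_{n\le s(1+h/J)}\dim V_n\le(2s+1)^{NJ}e^{\tau s(1+h/J)}H_V(\tau)$$
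for every $\tau>0$. Choose $0<\kappa<1$ and $\tau=(1-\kappa)t/(1+h/J)$. Then
$$H_{\mathcal A}(t)\le H_V(\tau)\sum_s(2s+1)^{NJ}e^{-\kappa ts}.$$
The last sum grows polynomially in $1/t$, so $c_{\rm eff}(\mathcal A)\le c_{\rm eff}(V)(1+h/J)/(1-\kappa)$. Now let $J\to\infty$ and $\kappa\to0$. ∎

**Lemma 4.2.** *Suppose that the maximal ideal of $\mathcal O_Y$ is generated by $u_1,\dots,u_e$ with $u_k^{\mu_k}=0$. Then $c_{\rm eff}(\mathcal A)\le r_Y+\sum_k(1-1/\mu_k)$.*

*Proof.* After clearing denominators, we may lift the $u_k$ to $V$. Elements of $R_V$ that do not vanish identically on $Y$ are units in $R_s$, so $u_k^{\mu_k}=0$ in $R_s$.

Choose $w_1,\dots,w_{r_Y}\in\ker\eta$ on which the flat tangent vectors restrict to a basis of the dual space. A tangent vector to $\operatorname{Spec}R_s$ that annihilates the $u_k$ is tangent to $Y$. It also annihilates $\mathcal G^{s+1/2}$, so it is flat. If it annihilates the $w_i$ as well, then it is zero. By Nakayama's lemma, the $w_i$ and $u_k$ generate $R_s$.

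In $\operatorname{gr}^FQ_s$, we have the relations $T^{j\mu_k}(u_k^{\mu_k})=0$. Such a relation expresses $(T^ju_k)^{\mu_k}$ in terms of monomials of the same size for which the sum of the squares of the derivative orders is strictly larger. There are only finitely many monomials of each size. We may therefore restrict to those in which every $T^ju_k$ has exponent less than $\mu_k$. (This reduction goes back to Levi [Le].)

The generating function of these monomials by size is
$$M(t)=\prod_{j\ge0}\Bigg[\big(1-e^{-t(j+1/2)}\big)^{-r_Y}\prod_{k=1}^e\frac{1-e^{-\mu_kt(j+1/2)}}{1-e^{-t(j+1/2)}}\Bigg].$$
Hence
$$H_{\mathcal A}(t)\le\sum_s\dim Q_s\,e^{-ts}\le\frac{M(t)}{1-e^{-t/2}},$$
and the claim follows from (1.1). ∎

### 4.2. Proofs of the first two results

*Proof of Theorem 1.1.* Part 1 combines Corollary 3.3, Proposition 3.4 and Lemma 4.1. Under the hypotheses of part 2, Lemma 2.2 gives $c_{\rm eff}(V)\le c_{\rm eff}(\mathcal A)$, and we conclude by Lemma 4.2. ∎

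*Proof of Corollary 1.2.* Taking $e\le1$ in Theorem 1.1 gives $r_Y\le c_{\rm eff}(V)<r_Y+1$. Hence
$$\dim Y\ge r_Y=\lfloor c_{\rm eff}(V)\rfloor,$$
with equality if every vector field on $Y$ is flat.

Suppose instead that $SS(V)$ contains $J_\infty Y$ as a set. Choose $\dim Y$ homogeneous, algebraically independent functions on $Y$. Their derivatives of all orders are algebraically independent on $J_\infty Y$, and so also in $\operatorname{gr}^FV$. By (1.1), we get $\dim Y\le c_{\rm eff}(V)$. Thus $\dim Y=\lfloor c_{\rm eff}(V)\rfloor$ in this case too. ∎

## 5. Simple algebras with disconnected associated varieties

Chiral differential operators extend along étale maps of the base [MSV]. We apply the same principle to the half-lattice vertex algebra [BDT], but use an étale cover of its arc space that does not come from the base.

### 5.1. The construction

Let $B_0=\mathbb C[s^{\pm1},c,Tc,T^2c,\dots]$, with $Ts=cs$. We grade $B_0$ by giving $s$ and $c$ weight $1$ and letting $T$ raise weights by $1$. Define commuting derivations of $B_0$ by
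$$d_{(0)}=s\frac{\partial}{\partial s},\qquad d_{(j)}=j!\,\frac{\partial}{\partial(T^{j-1}c)}\quad(j\ge1).$$
They satisfy $[T,d_{(j)}]=-j\,d_{(j-1)}$. Fix $n\ge1$ and put
$$B=B_0[y^{\pm1}]\big/\big(y^n-1-cs^{-1}\big),$$
where $y$ has weight $0$. This is a domain, by Eisenstein's criterion at the prime $s+c$, and it is étale over $B_0$. Consequently, $T$ and the $d_{(j)}$ extend uniquely to derivations of $B$ and keep their commutation relations. Each $b\in B$ is annihilated by $d_{(j)}$ for $j\gg0$.

Let
$$W=\mathbb C[d_{(-1)},d_{(-2)},\dots]\otimes B,\qquad\mathbf 1=1\otimes1.$$
The $d_{(j)}$ with $j<0$ act by multiplication, while those with $j\ge0$ act on the factor $B$. Extend $T$ as a derivation with $Td_{(-m)}=m\,d_{(-m-1)}$. For $m\in\mathbb Z$, set
$$\beta_m(z)=\sum_{j\ge0}\binom mjz^{m-j}d_{(j)}.$$
For $b\in B$, define
$$Y(b,z)(P\otimes b')=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial^\alpha P\otimes\Big(e^{zT}\prod_{m\ge1}\beta_{-m}(z)^{\alpha_m}b\Big)b',\tag{5.1}$$
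where $\partial^\alpha=\prod_m(\partial/\partial d_{(-m)})^{\alpha_m}$. The sum is finite.

These fields commute with one another and satisfy
$$[d_{(m)},Y(b,z)]=Y(\beta_m(z)b,z)\quad\text{for all }m\in\mathbb Z.$$
They are therefore local with respect to $d(z)=\sum_md_{(m)}z^{-m-1}$. They are translation covariant on $1\otimes B$. Covariance on all of $W$ follows by induction on $\deg P$, using $\partial_z\beta_m=m\beta_{m-1}$.

The existence theorem [Ka, Theorem 4.5] now makes $W$ a vertex algebra. It is strongly generated by $d=d_{(-1)}\mathbf 1$, $s^{\pm1}$ and $y^{\pm1}$. The subalgebra obtained by replacing $B$ with $B_0$ is the half-lattice vertex algebra, with $s=e^c$.

### 5.2. Proof of Theorem 1.3

**Lemma 5.1.** *The algebra $W$ is simple and conformal.*

*Proof.* Let $I$ be a non-zero ideal. By (5.1), $c_{(m)}$ acts as $m\,\partial/\partial d_{(-m)}$ for $m\ge1$. Hence $I\cap B\ne0$. As $B$ is a domain that is algebraic over $B_0$, we also have $I\cap B_0\ne0$. Applying the $d_{(j)}$ with $j\ge0$ shows that $I$ contains a power of $s$. Thus $I=W$.

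The fields $c$ and $d$ generate a rank-$2$ Heisenberg algebra, which has the conformal vector $\omega=c_{(-1)}d-Td$. On $B$, we have
$$\omega_{(0)}=\sum_{j\ge0}c_{(-1-j)}d_{(j)},\qquad\omega_{(1)}=d_{(0)}+\sum_{j\ge0}c_{(-1-j)}d_{(j+1)}.$$
These are derivations of $B$ that agree on $B_0$ with $T$ and with the grading derivation, respectively. By étaleness, they agree with them on $B$. Since $d$ and $B$ generate $W$, the vector $\omega$ is conformal for $W$ and defines a $\mathbb Z$-grading. ∎

**Lemma 5.2.** *We have $R_W\cong\mathbb C[d,s^{\pm1},y]/(y^n-1)$, with $\{d,s\}=s$ and $y$ Poisson-central.*

*Proof.* Let $\mathfrak a$ be the ideal of $B$ generated by $TB$, and put
$$C=\sum_{m\ge2}d_{(-m)}W+\mathbb C[d_{(-1)},d_{(-2)},\dots]\otimes\mathfrak a.$$
We have $C\subseteq C_2(W)$, because $(Tb)b'=b_{(-2)}b'$ and $C_2(W)$ is stable under the $d_{(-m)}$.

The generating space $\mathbb Cd\oplus B$ is closed under the non-negative products. So $C_2(W)$ is spanned by the vectors $a_{(-m)}w$ with $a\in\mathbb Cd\oplus B$, $w\in W$ and $m\ge2$. In (5.1), positive powers of $z$ can only arise from $e^{zT}$. All these vectors therefore lie in $C$, and $R_W\cong(B/\mathfrak a)[d]$.

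The ideal $\mathfrak a$ is generated by $c=s^{-1}Ts$ and its derivatives, as $ny^{n-1}Ty=T(cs^{-1})$. Thus $B/\mathfrak a=\mathbb C[s^{\pm1},y]/(y^n-1)$. Finally, $d_{(0)}s=s$ and $d_{(0)}y=-cs^{-1}/(ny^{n-1})\in\mathfrak a$, which gives the brackets. ∎

The $n$ values of $y$ label $n$ disjoint copies of $T^*\mathbb C^\times$, each of which is a symplectic leaf. This proves Theorem 1.3. ∎

**Remark 5.3.** The domain $B$ yields a disconnected associated variety because its cover splits over the constant arcs. The branch locus is defined by $cs^{-1}$, a non-zero element of $C_2(W)$ of weight $0$. No such element exists in a non-negatively graded vertex algebra, which is why the construction needs negative weights.
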